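\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\title{A sharper bound for syzygies of adjoint linear series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an ample and basepoint free divisor on a smooth complex projective variety $X$ of dimension $n$. We prove that $K_X+mA$ satisfies property $N_p$ for $m\geqslant n+(p+1)/2$, once $m$ exceeds a constant depending only on $n$, in three cases: $|A|$ defines an unramified morphism (for instance $A$ is very ample), $K_X$ is a multiple of $A$, or $A$ comes from a simply branched cover of the plane. This halves the coefficient of $p$ in the bounds of Ein--Lazarsfeld and Bangere--Lacini. For arbitrary $A$ we show that the existence of any bound depending only on $n$ and $p$ implies this one, which cannot be lowered in any dimension.
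\end{abstract}

\maketitle

\section{Introduction}

The more positive a line bundle is, the longer the minimal resolution of its ring of sections stays linear. Green \cite{green} made this principle precise for curves, and one would like an effective version of it in every dimension. Let $L$ be a globally generated line bundle on a projective variety $X$, and let $K_{i,q}(X,L)$ be the part of degree $i+q$ of $\operatorname{Tor}_i(R,\mathbb{C})$, where $R=\bigoplus_{k\geqslant0} H^0(X,L^{\otimes k})$ is viewed as a module over $\operatorname{Sym}H^0(X,L)$.

\begin{definition}
We say that $L$ has property $N_p$ if $K_{i,q}(X,L)=0$ for $i\leqslant p$ and $q\geqslant 2$.
\end{definition}

On a curve of genus $g$, Green's theorem gives $N_p$ in degree at least $2g+1+p$. On a smooth variety of dimension $n$, Ein and Lazarsfeld \cite{el} obtained $N_p$ for $K_X+mA+B$ when $A$ is very ample, $B$ is nef and $m\geqslant n+1+p$. For $p>0$ and $(X,A)\neq(\PP^n,H)$ they lowered the bound to $n+p$. The main theorem of Bangere and Lacini \cite{bl} states that $m\geqslant n+1+p$ still suffices when $A$ is only ample and basepoint free and $B=0$, and they ask whether $n+p$ works in this generality \cite[Question 5.13]{bl}. For $A$ merely ample, the bound $n+2+p$ conjectured by Mukai has been disproved by Caucci and Park \cite{cp}.

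\medskip

In all of these bounds each further linear step costs one more copy of $A$. Our first result shows that half a copy is enough.

\begin{theorem}\label{intro1}
For every $n\geqslant 1$ there is an integer $m_0(n)$ with the following property. Let $X$ be a smooth complex projective variety of dimension $n$, let $A$ be an ample and basepoint free divisor and let $B$ be a nef divisor. Assume one of the following:
\begin{enumerate}
\item the morphism defined by $|A|$ is unramified;
\item $K_X+B$ is linearly equivalent to an integer multiple of $A$;
\item $n=2$, $B=0$, and some net in $|A|$ defines a simply branched cover of $\PP^2$.
\end{enumerate}
Then $L_m=\OO_X(K_X+mA+B)$ has property $N_p$ whenever
\begin{equation}\label{bounds}
m\geqslant \max\Big\{n+\frac{p+1}{2},\,m_0(n)\Big\}\quad\text{or}\quad m\geqslant\max\{n+p-1,\,n+2\}.
\end{equation}
\end{theorem}

Case (1) contains every very ample $A$. Case (2) contains every ample and basepoint free $A$ on a variety with trivial canonical bundle, and $A=K_X$ when $K_X$ is ample and basepoint free. It also contains the double cover of $\PP^n$ branched along a quartic, where $N_p$ fails for $p=2(m-n)$. Thus $n+(p+1)/2$ is optimal in every dimension. Some threshold $m_0(n)$ is necessary; see Subsection \ref{examples}.

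\medskip

For arbitrary ample and basepoint free divisors we prove that any uniform bound improves itself to the optimal one.

\begin{theorem}\label{intro2}
Fix $n$, and let $(X,A)$ range over all smooth complex projective varieties of dimension $n$ with an ample and basepoint free divisor. Suppose that for every $p$ there is an integer $m(p)$ such that $K_X+mA$ has property $N_p$ for all $(X,A)$ and all $m\geqslant m(p)$. Then, for all $(X,A)$, the divisor $K_X+mA$ has property $N_p$ in the range \eqref{bounds}, and $K_X+(n+1)A$ has property $N_1$.
\end{theorem}

The hypothesis is weaker than the main theorem of \cite{bl}. Granting that theorem, its bound $n+1+p$ may therefore be replaced by \eqref{bounds}, which is optimal for $2\leqslant p\leqslant 4$ and for all large $p$, and \cite[Question 5.13]{bl} has a positive answer. We keep the hypothesis in the statement because we could not verify one step in the arXiv version of \cite{bl} (see Remark \ref{gap}), and we have not been able to prove the hypothesis ourselves. None of our proofs uses a result of \cite{bl}.

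\medskip

Like \cite{bl}, we work with a finite morphism from $X$ to a projective space. The kernel bundle of $L_m$ is then built from a part pulled back from projective space and a part along the fibers. A vanishing condition that does not involve $m$ controls every term containing the second part, in the range $p\leqslant 2(m-n)-1$. The one remaining term is controlled by a cohomology group on projective space which does not depend on $X$. We show that this group vanishes in Section \ref{sectionprojective}, the ultimate reason being that lines and conics have genus zero. The argument uses Serre vanishing, so $m_0(n)$ is not explicit.

\medskip

For very ample $A$ the coefficient $1/2$ is probably not the last word. The bundle $\OO_{\PP^n}(d)$ has property $N_{d+1}$ by \cite{bcr}. For $n\geqslant2$ and $d\geqslant 3$, Ottaviani and Paoletti \cite{op} showed that it fails $N_{3d-2}$ and conjectured $N_{3d-3}$; see \cite{vu} for $d=4$. This suggests the following.

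\begin{question}
Is there a constant $c(n)$ such that $K_X+mA$ has property $N_p$ whenever $A$ is very ample and $m\geqslant p/3+c(n)$?
\end{question}

\section{Notation and conventions}

The ground field is $\mathbb{C}$, except in Subsection \ref{cycles}. A finite cover of degree $e$ is simply branched if a general point of each component of the branch divisor has $e-1$ preimages. We write $\PP=\PP^N$ and $S_b=H^0(\PP,\OO(b))$. For a globally generated sheaf $\mathcal{L}$, the kernel of $H^0(\mathcal{L})\otimes\OO\to\mathcal{L}$ is denoted by $M_{\mathcal{L}}$. On $\PP$ we abbreviate $M_b=M_{\OO(b)}$ and $\Omega=M_1=\Omega^1_{\PP}(1)$.

A complex is an object of the bounded derived category of coherent sheaves. Tensor products and pullbacks on smooth varieties are derived, and the fiber of a morphism is its cone shifted by $-1$. The exterior power $\wedge^k\mathcal{F}$ is the antisymmetric direct summand of $\mathcal{F}^{\otimes k}$. A triangle $\mathcal{F}'\to\mathcal{F}\to\mathcal{F}''$ can be represented by a short exact sequence of complexes of vector bundles. It therefore gives a filtration of $\wedge^k\mathcal{F}$ with graded pieces $\wedge^{k-j}\mathcal{F}'\otimes\wedge^j\mathcal{F}''$, in which $j=0$ is a subobject and $j=k$ is a quotient.

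\section{Preliminaries}

\subsection{Koszul cohomology and property $N_p$.}
Let $L$ be globally generated, put $V=H^0(X,L)$, and suppose that $H^i(X,L^{\otimes q})=0$ for $i,q\geqslant1$. The exact sequences
\[
0\to\wedge^{k+1}M_L\to\wedge^{k+1}V\otimes\OO_X\xrightarrow{\ \partial\ }\wedge^kM_L\otimes L\to0
\]
give $H^i(\wedge^kM_L\otimes L)\cong K_{k-i,i+1}(X,L)$ for $i\geqslant1$, both sides being zero if $k<i$ (see \cite[Section 1]{el}). Hence $N_p$ is equivalent to
\begin{equation}\label{criterion}
H^i(X,\wedge^kM_L\otimes L)=0\quad\text{for all } i\geqslant1 \text{ and } k\leqslant p+i.
\end{equation}

\subsection{Regular complexes.}
A complex $\mathcal{F}$ on $\PP$ is $\rho$-regular if $H^i(\mathcal{F}(\rho-i))=0$ for all $i>0$. The usual properties of regular sheaves \cite[Section 1.8]{laz} carry over.

\begin{lemma}\label{regular}
Let $\mathcal{F}$ be a $\rho$-regular complex and let $\mathcal{G}$ be any complex.
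\begin{enumerate}
\item $\mathcal{F}$ is $(\rho+1)$-regular and has no cohomology sheaves in positive degrees.
\item If $H^{q+t}(\mathcal{G}(-\rho-t))=0$ for all $t\geqslant1$, then
\[
H^0(\mathcal{F}(\rho))\otimes H^q(\mathcal{G}(-\rho))\to H^q(\mathcal{F}\otimes\mathcal{G})
\]
is surjective.
\item If $\mathcal{G}$ is $\rho'$-regular, then $\mathcal{F}\otimes\mathcal{G}$ is $(\rho+\rho')$-regular.
\end{enumerate}
\end{lemma}
\begin{proof}
The Koszul complex of the coordinates gives the first half of (1), and Serre's theorems then give the second. Put $\mathcal{F}_0=\mathcal{F}$, and let $\mathcal{F}_{t+1}$ be the fiber of
\[
H^0(\mathcal{F}_t(\rho+t))\otimes\OO(-\rho-t)\to\mathcal{F}_t .
\]
By induction $\mathcal{F}_t$ is $(\rho+t)$-regular. The hypothesis of (2) gives injections
\[
H^{q+1}(\mathcal{F}_1\otimes\mathcal{G})\hookrightarrow H^{q+2}(\mathcal{F}_2\otimes\mathcal{G})\hookrightarrow\cdots
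\]
and these groups are eventually zero by (1). This proves (2). Applying (2) to the twists of $\mathcal{G}$ gives (3).
\end{proof}

\subsection{Kernel sheaves on projective space.}
The bundle $\Omega^{\otimes k}$ is a direct sum of Schur powers $\mathbb{S}_\lambda\Omega$ with $|\lambda|=k$. By Bott's theorem \cite[Corollary 4.1.9]{weyman}, for $q\geqslant1$ we have
\begin{equation}\label{bott}
H^q(\PP,\mathbb{S}_\lambda\Omega\otimes\OO(b))\neq0\ \Longrightarrow\ \lambda_q\geqslant b+q+1 .
\end{equation}

\begin{lemma}\label{omega}
\begin{enumerate}
\item If $\mathcal{F}$ is $\rho$-regular, $q\geqslant2$ and $k\leqslant2(q-\rho)+1$, then $H^q(\Omega^{\otimes k}\otimes\mathcal{F})=0$.
\item If $a\geqslant0$ and $k\leqslant a+3$, then $S_a\otimes H^1(\Omega^{\otimes k})\to H^1(\Omega^{\otimes k}(a))$ is surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
If $H^{q+t}(\Omega^{\otimes k}(-\rho-t))\neq0$ with $q\geqslant2$ and $t\geqslant0$, then \eqref{bott} gives $k\geqslant\lambda_1+\lambda_2\geqslant2(q-\rho+1)$ for some $\lambda$. So (1) follows from Lemma \ref{regular} (2).

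In (2), only summands with $\lambda_1\geqslant a+2$ contribute to the target, and these have $\lambda_2\leqslant1$. By Pieri's rule and \eqref{bott}, $H^2(\mathbb{S}_\lambda\Omega\otimes\Omega(b))=0$ for $b\geqslant0$. Hence $S_1\otimes H^1(\mathbb{S}_\lambda\Omega\otimes\OO(b))$ surjects onto $H^1(\mathbb{S}_\lambda\Omega\otimes\OO(b+1))$ for all $b\geqslant0$.
\end{proof}

The next lemma is a cohomological counterpart of the generation of Koszul cycles by products of linear ones, used in \cite{bcr,vu}.

\begin{lemma}\label{generators}
Let $\mathcal{L}$ be a $(-a)$-regular sheaf on $\PP$, with $a\geqslant0$. Assume that $H^{i-1}(\mathcal{L}(-i))=0$ for $2\leqslant i\leqslant N$, which is automatic if $a\geqslant1$. Put $U=H^0(\mathcal{L}(-1))$ and $E=H^0(\mathcal{L}(-a))$.
\begin{enumerate}
\item $H^i(M_{\mathcal{L}}^{\otimes k}\otimes\mathcal{L})=0$ for $i\geqslant2$ and $k\leqslant2a+2i+1$.
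\item For $k\leqslant2a+3$, the multiplication maps $U\otimes\Omega\to M_{\mathcal{L}}$ and $E\otimes\OO(a)\to\mathcal{L}$ induce a surjection
\[
H^1\big((U\otimes\Omega)^{\otimes k}(a)\big)\otimes E\to H^1(M_{\mathcal{L}}^{\otimes k}\otimes\mathcal{L}).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal{R}$ be the fiber of $U\otimes\Omega\to M_{\mathcal{L}}$. We claim that $\mathcal{R}$ is $1$-regular. Since $\Omega$ is $1$-regular, it is enough that
\[
H^i(U\otimes\Omega(-i))\to H^i(M_{\mathcal{L}}(-i))
\]
be surjective for $0\leqslant i\leqslant N$. The target is zero for $i=0$ and equals $H^{i-1}(\mathcal{L}(-i))$ otherwise. So it is zero for $i\geqslant2$, while for $i=1$ the map is the identity of $U$.

The cone of $(U\otimes\Omega)^{\otimes k}\to M_{\mathcal{L}}^{\otimes k}$ is an iterated extension of copies of $\Omega^{\otimes(k-j)}\otimes\mathcal{R}^{\otimes j}[j]$ with $1\leqslant j\leqslant k$. As $\mathcal{R}^{\otimes j}\otimes\mathcal{L}$ is $(j-a)$-regular, Lemma \ref{omega} (1) gives
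\[
H^{i+j}(\Omega^{\otimes(k-j)}\otimes\mathcal{R}^{\otimes j}\otimes\mathcal{L})=0
\]
whenever $j\geqslant0$, $i+j\geqslant2$ and $k-j\leqslant2a+2i+1$. This proves (1), and it shows that $H^1((U\otimes\Omega)^{\otimes k}\otimes\mathcal{L})$ surjects onto the target in (2). Finally, $H^{1+t}(\Omega^{\otimes k}(a-t))=0$ for $t\geqslant1$ by Lemma \ref{omega} (1), so Lemma \ref{regular} (2) completes the proof.
\end{proof}

\subsection{A moving hyperplane.}
Identify $S_1$ with the dual of $H^0(\PP^1,\OO(N))$. On $\PP^1$ we get an exact sequence
\[
0\to\OO(-N)\to S_1\otimes\OO\to\OO(1)^{\oplus N}\to0,
\]
that is, a family of linear forms $\ell_\tau$. The multiples of $\ell_\tau$ form a subbundle $S_{b-1}\otimes\OO(-N)$ of $S_b\otimes\OO$, and the quotient is a sum of copies of $\OO(b)$. The hyperplanes $\ell_\tau=0$ give a finite surjection $\sigma:\PP^{N-1}\times\PP^1\to\PP$ with $\sigma^*\OO(1)=\OO(1,1)$. Restricting forms to these hyperplanes gives
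\begin{equation}\label{parkseq}
0\to S_{b-1}\otimes\OO(0,-N)\to\sigma^*M_b\to M_{\OO_{\PP^{N-1}}(b)}\boxtimes\OO(b)\to0 .
\end{equation}
This sequence and the proof of part (1) below are due to Park \cite{park}, building on work of Raicu \cite{raicu}.

\begin{lemma}\label{moving}
Let $b_1,\dots,b_k\geqslant b\geqslant1$ and $t\geqslant0$.
\begin{enumerate}
\item If $N^2k\leqslant bt$, then $H^2(\PP,M_{b_1}\otimes\cdots\otimes M_{b_k}(t))=0$.
\item If $Nk<(2N+1)b$, then $S_{b_1}\otimes\cdots\otimes S_{b_k}$ is spanned by tensors $u_1\otimes\cdots\otimes u_k$ in which all but at most $2N$ factors are divisible by a common linear form.
\end{enumerate}
\end{lemma}
\begin{proof}
By the trace map we may check (1) after pulling back to $(\PP^1)^N$. Iterating \eqref{parkseq}, the pullback of $M_{b_l}$ is filtered by line bundles $\OO(0,\dots,0,-i,b_l,\dots,b_l)$, with $-i$ in position $i$. So our bundle is filtered by line bundles whose $i$-th degree is at least
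\[
t-Nk_i+b(k_1+\cdots+k_{i-1}),
\]
where $k_i\geqslant 0$ and $\sum k_i=k$. If such a line bundle has $H^2\neq0$, then its degree is negative in two positions $i<i'$. This gives $k_i>t/N$ and $Nk_{i'}>bk_i$, so $N^2k>bt$.

For (2), the tensors with at most $2N$ factors not divisible by $\ell_\tau$ span a subbundle of $S_{b_1}\otimes\cdots\otimes S_{b_k}\otimes\OO_{\PP^1}$. The quotient is filtered by line bundles of degree at least $(2N+1)b-Nk>0$, so it has no nonzero map to $\OO_{\PP^1}$. Hence no nonzero linear functional kills all these tensors.
\end{proof}

\section{The case of projective space}\label{sectionprojective}

This section is devoted to the following vanishing theorem.

\begin{theorem}\label{universal}
For every $N$ there is an integer $a_0(N)\geqslant1$ such that
\[
H^2(\PP^N,M_a^{\otimes k})=0\quad\text{for all } a\geqslant a_0(N)\text{ and } k\leqslant2a+3 .
\]
\end{theorem}

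We may assume $N\geqslant2$. The plan is to move a class in $H^2$ to an $H^1$ on a hypersurface, where only boundedly many tensor factors matter. What survives is supported on configurations of points that impose dependent conditions. These are cut out by curves of degree at least three, and this makes the surviving groups too positive as the hypersurface moves in a pencil.

\subsection{Dependent cycles.}\label{cycles}
A curve imposes at least $d+1$ conditions on forms of degree $d$. So we may fix $d\geqslant2$ such that the forms vanishing on some curve of degree at most $2N$ make up a closed subset of codimension at least two in $S_d$. Put $c=2Nd+1$.

Let $\mathbb{K}\supseteq\mathbb{C}$ be an algebraically closed field. Given a tuple $\mathbf{F}=(F_1,\dots,F_r)$ of nonzero forms of degree $d$ over $\mathbb{K}$, put
\[
t=rd,\qquad F=F_1\cdots F_r,\qquad Y_j=\{F_j=0\},\qquad Y=\{F=0\}.
\]
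An effective zero-cycle $z=\sum\nu(y)[y]$ on $Y$ defines a subscheme $Z\subseteq Y$ with ideal $\prod\mathfrak{m}_y^{\nu(y)}\OO_Y$. We call $z$ \emph{dependent} if $Z$ does not impose independent conditions on forms of degree $t$. We call $z$ \emph{sparse} if $z=z_1+\cdots+z_r$, where $z_j$ is an effective cycle on $Y_j$ of degree at most $c$.

That points with the Cayley--Bacharach property tend to lie on curves of low degree is a classical principle (see \cite{egh}). We need a version with multiplicities.

\begin{lemma}\label{dependent}
There is a constant $\kappa$, and for each $r\geqslant\kappa$ a dense open subset $T\subseteq S_d^{\oplus r}$, with the following property. If $\mathbf{F}\in T(\mathbb{K})$ and $z$ is sparse and dependent, then
\begin{equation}\label{dominate}
z\geqslant\sum_{j\in J}D\cdot Y_j
\end{equation}
for some set $J$ of at least $r-\kappa$ indices and some effective one-cycle $D$ of degree at least $3$ whose components have degree at most $2N$.
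\end{lemma}
\begin{proof}
We write $O(1)$ for quantities bounded in terms of $N$ and $d$, and we assume that $r$ is large in terms of $N$ and $d$. Put $\mu=Nc$ and $\delta=8\mu c$. We choose $T$ so that:
\begin{enumerate}
\item[(i)] no $N+1$ of the $Y_j$ have a common point;
\item[(ii)] no $Y_j$ contains a curve of degree at most $2N$;
\item[(iii)] for every reduced curve of degree at most $\delta^N$, after $O(1)$ indices are discarded, the remaining $Y_j$ meet the curve transversally, at smooth points, and in pairwise disjoint sets.
\end{enumerate}
To obtain (iii), let $\beta$ be the dimension of the Chow variety of such curves. Fix a curve and go through the indices in order, discarding $j$ if $Y_j$ violates the requirement given the indices already kept. This is a proper closed condition on $F_j$. So the tuples with more than $\beta$ discarded indices have codimension more than $\beta$, and their union over all curves is not dense.

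By (i) we have $\nu(y)\leqslant\mu$ for all $y$. Trivialize $\OO(1)$ on $Z$, and let $\theta$ be a nonzero linear functional on $H^0(\OO_Z)$ that kills all forms of degree $t$. For a form $g$, the functional $g\theta=\theta(g\,\cdot\,)$ kills all forms of degree $t-\deg g$.

\smallskip
\emph{Step 1: $\theta$ is supported on a closed set $W$ of dimension at most one, whose components have total degree at most $\delta^N$.}

Remove from the support of $z$, for as long as possible, disjoint sets $\Sigma_1,\dots,\Sigma_u$ of $\binom{\delta+2}{2}$ points, each imposing independent conditions in degree $\delta$. The remaining set $\Sigma_0$ imposes fewer than $\binom{\delta+2}{2}$ conditions. Let $W$ be the common zero set of the forms of degree $\delta$ through $\Sigma_0$. A surface imposes at least $\binom{\delta+2}{2}$ conditions, so $\dim W\leqslant1$. B\'ezout's theorem gives the bound on the degree.

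Let $y\notin W$ be a point of $z$. For each $i\geqslant1$, linear algebra gives a form of degree $\delta$ that is nonzero at $y$ and vanishes at all but at most one point of $\Sigma_i$. Hence there is a form $g$ with $g(y)\neq0$ that vanishes at all other points of $z$, and
\[
\deg g\leqslant\delta+u(\delta+1)\leqslant\delta+\frac{2cr}{\delta+1}.
\]
Thus $\deg g^\mu\leqslant r/4+O(1)\leqslant t-\mu$. The multiples of $g^\mu$ of degree $t$ surject onto $\OO_{Z,y}$ and vanish on the rest of $Z$. So $y$ is not in the support of $\theta$.

\smallskip
\emph{Step 2: if $\deg g\leqslant2$ and $g\theta\neq0$, then $W$ contains an integral curve $C$ of degree at most $2N$ such that $\nu(y)>\operatorname{ord}_y(g)$ for all but $O(1)$ points $y\in C\cap Y$.}

An integral curve of degree $e$ is $e$-regular \cite{glp}. So the ideals of the components of $W$ are generated in degree $O(1)$. The product of their $\mu$-th powers kills $g\theta$. Multiplying by one generator at a time, we find a form $g'$ of degree $O(1)$ such that $\theta'=g'g\theta$ is nonzero and is killed by the ideal of some component $C$. Let $Z'$ be the part of $Z\cap C$ located on the support of $\theta'$. Then $Z'$ imposes dependent conditions in some degree $t'=t-O(1)$. In particular $C$ is not a point.

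Let $e=\deg C$. By regularity of $C$ we must have $H^1(C,\mathcal{I}_{Z'/C}(t'))\neq0$. So $\mathcal{I}_{Z'/C}(t')$ embeds in $\omega_C$, and comparing Euler characteristics gives
\[
\operatorname{length}Z'\geqslant et-O(1).
\]
The length of $Z'$ is at most $\nu(y)$ at a smooth point $y$ of $C$, and the singular points contribute $O(1)$. Hence $erd\leqslant cr+O(1)$, so $e\leqslant2N$. By (ii), the scheme $C\cap Y$ is finite of length $et$. It contains $Z'$, so all but $O(1)$ of its points are in the support of $\theta'$, and hence of $g\theta$. At such a point $g\notin\mathfrak{m}_y^{\nu(y)}$.

\smallskip
\emph{Step 3: construction of $D$.}

Start with $D=0$ and with the set $J$ that (iii) provides for the one-dimensional part of $W$. Suppose that \eqref{dominate} holds for a cycle $D$ on $W$ with $\deg D\leqslant2$. Let $\mathfrak{b}$ be the product of the ideals of the components of $D$, taken with multiplicity. We claim that $\mathfrak{b}\theta\neq0$.

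This is clear if $D=0$. Otherwise $\mathfrak{b}$ is the ideal of a conic, or a product of at most two ideals of lines. It is therefore $2$-regular, since products of linear ideals have linear resolutions \cite{ch}. So the scheme $Q$ defined by $\mathfrak{b}$ has $H^1(\mathcal{I}_Q(t))=0$ and $H^1(\OO_Q)=0$. The kernel of $\OO_Q(t)\to\OO_{Q\cap Y}(t)$ is a quotient of $\OO_Q$, so it has no $H^1$. Thus $Q\cap Y$, which is finite by (ii), imposes independent conditions in degree $t$. The same holds for $Q\cap Z$, and the claim follows.

Choose a generator $g$ of $\mathfrak{b}$ with $g\theta\neq0$, and let $C$ be the curve given by Step 2. At every point of $C$, the order of $g$ is at least the multiplicity of $C$ in $D$. By (iii), the inequality \eqref{dominate} therefore holds for $D+C$, once we remove $O(1)$ further indices from $J$. After at most three such steps, $\deg D\geqslant3$.
\end{proof}

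\subsection{Positivity along a pencil.}
Fix $r\geqslant\max\{12\kappa,3N^2\}$ and $t=rd$. A \emph{pattern} is a list $I_1,\dots,I_s$ of nonempty subsets of $\{1,\dots,r\}$ such that each index belongs to at most $c$ of them. There are finitely many patterns. Given a pattern and an integer $a>t$, put
\[
G_l=\prod_{j\notin I_l}F_j,\qquad a_l=a-\deg G_l .
\]
A \emph{good pencil} is a tuple $F_j=\tau_0F_j'+\tau_1F_j''$, with $(\tau_0:\tau_1)\in\PP^1$, such that $\mathbf{F}'\in T$ and no member of any of the $r$ pencils vanishes on a curve of degree at most $2N$. By (ii) and the choice of $d$, every point of $T$ lies on a good pencil.

Let $\mathcal{Y}_j\subseteq\mathcal{Y}\subseteq\PP\times\PP^1$ be the divisors defined by $F_j$ and $F$, and let $q:\mathcal{Y}\to\PP^1$ be the projection. We use the same symbol for a bundle on $\PP$ and for its pullback to $\mathcal{Y}$. Multiplication by the $G_l$ gives a map
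\begin{equation}\label{multiply}
R^1q_*\Big(\bigotimes_{l=1}^sM_{a_l}\otimes\OO_\PP(t)\Big)\otimes\OO_{\PP^1}(-w)\longrightarrow R^1q_*\big(M_a^{\otimes s}\otimes\OO_\PP(t)\big),
\end{equation}
where $w=\sum_l(r-|I_l|)$.

\begin{lemma}\label{positive}
Fix a pattern and a good pencil. For $a\gg0$, the map \eqref{multiply} factors through a coherent sheaf $\mathcal{E}_a$ such that $\operatorname{Hom}(\mathcal{E}_a,\OO_{\PP^1}(v))=0$ for all $v\leqslant r(2a+3)$.
\end{lemma}
\begin{proof}
As in \cite{ely}, we pass to a product and use Serre vanishing. Let $\PP^{\times s}$ be the product of $s$ copies of $\PP$, with coordinates $y_1,\dots,y_s$. Consider the projections
\[
\mathcal{Y}\times\PP^{\times s}\xrightarrow{\ \pi\ }\PP^1\times\PP^{\times s}\xrightarrow{\ q'\ }\PP^1 .
\]
Let $h$ be the sum of the $s$ hyperplane classes and let $f$ be the class of a fiber of $q'$. Write $(x,\tau)$ for a point of $\mathcal{Y}$, and let $\mathcal{I}_l$ be the ideal of the graph $\{x=y_l\}$. For $\Lambda\subseteq\{1,\dots,s\}$ put
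\[
\mathcal{I}_\Lambda=\prod_{l\in\Lambda}\mathcal{I}_l,\qquad \mathcal{C}_\Lambda=R^1\pi_*\big(\mathcal{I}_\Lambda\otimes x^*\OO_\PP(t)\big).
\]
We omit $\Lambda$ when it is the whole set. The graphs are flat over $\mathcal{Y}$, so $\mathcal{I}$ is the tensor product of the $\mathcal{I}_l$. By the K\"unneth formula, the derived direct image of $\mathcal{I}(b_1,\dots,b_s)$ on $\mathcal{Y}$ is $\bigotimes M_{b_l}$ whenever all $b_l\geqslant 0$. So for $a\gg0$, Serre vanishing for $q'$ identifies \eqref{multiply} with the direct image of
\[
\textstyle\prod_l G_l(y_l):\ \mathcal{C}(a_1,\dots,a_s)(-wf)\to\mathcal{C}(ah).
\]
Let $\mathcal{C}'\subseteq\mathcal{C}$ be the product of $\mathcal{C}$ with the ideal generated by $\prod G_l(y_l)$. It does not depend on $a$, and \eqref{multiply} factors through $\mathcal{E}_a=q'_*(\mathcal{C}'(ah))$.

Next we locate the support of $\mathcal{C}'$. For a geometric point $(\tau,y_1,\dots,y_s)$, let $\Lambda$ be the set of those $l$ such that $y_l\in Y_j$ for some $j\in I_l$. The cycle $z=\sum_{l\in\Lambda}[y_l]$ is sparse. If $l\notin\Lambda$, then near our point $G_l(y_l)$ is a unit multiple of $F(y_l)$, and $F(y_l)$ lies in $\mathcal{I}_l$ because $F(x)=0$. So near this point, multiplication by $\prod G_l(y_l)$ on $\mathcal{C}$ factors through $\mathcal{C}_\Lambda$. Since $H^1(Y,\OO_Y(t))=0$, the sheaf $\mathcal{C}_\Lambda$ is the cokernel of the restriction of forms of degree $t$ to the subscheme defined by $\mathcal{I}_\Lambda$, which is finite over $\PP^1\times\PP^{\times s}$. By Nakayama's lemma, $z$ is dependent at every point of $\operatorname{Supp}\mathcal{C}'$.

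We claim that $h-\frac{11}{4}rf$ is nef on $\operatorname{Supp}\mathcal{C}'$. It is enough to consider a smooth projective curve $\Gamma$ mapping to $\operatorname{Supp}\mathcal{C}'$ with $f\cdot\Gamma>0$. Apply Lemma \ref{dependent} at its geometric generic point. After replacing $\Gamma$ by a finite cover, the components of $D$ are defined over $\mathbb{C}(\Gamma)$. Let $\mathcal{D}$ be the closure of $D$ in $\PP\times\Gamma$. The curves in the fibers of $\mathcal{D}$ have degree at most $2N$ and the pencil is good, so $\mathcal{D}\cdot\mathcal{Y}_j$ has no vertical components. By \eqref{dominate}, the sum of the graphs of the maps $y_l:\Gamma\to\PP$ is therefore at least $\sum_{j\in J}\mathcal{D}\cdot\mathcal{Y}_j$. Intersecting with the hyperplane class $H$, which is nef, we find
\[
h\cdot\Gamma\geqslant|J|\,\mathcal{D}\cdot(dH+f)\cdot H\geqslant3(r-\kappa)\,f\cdot\Gamma\geqslant\tfrac{11}{4}\,r\,f\cdot\Gamma .
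\]
This proves the claim.

As $h+f$ is ample, it follows that $2h-5rf$ is ample on $\operatorname{Supp}\mathcal{C}'$. Serre vanishing and the Leray spectral sequence give $H^1(\PP^1,\mathcal{E}_a(-5r\lfloor a/2\rfloor))=0$ for $a\gg0$. A nonzero map $\mathcal{E}_a\to\OO(v)$ then forces $v\geqslant5r\lfloor a/2\rfloor-1$, which exceeds $r(2a+3)$ for large $a$.
\end{proof}

\subsection{Proof of Theorem \ref{universal}.}
Suppose that the vanishing fails for infinitely many $a$. For such an $a$, which we may take large, let $k\leqslant2a+3$ be minimal with $H^2(M_a^{\otimes k})\neq0$. By minimality, the connecting map
\[
H^1(M_a^{\otimes(k-1)}(a))\to H^2(M_a^{\otimes k})
\]
is surjective. Combining this with Lemma \ref{generators} (2) for $\mathcal{L}=\OO(a)$, we see that
\[
S_{a-1}^{\otimes(k-1)}\otimes H^2(\Omega^{\otimes(k-1)}\otimes M_a)\to H^2(M_a^{\otimes k})
\]
is surjective.

Apply Lemma \ref{moving} (2) $t$ times, each time dividing out the linear form from the non-exceptional factors. Group the $t$ linear forms into $r$ products $F_1,\dots,F_r$ of degree $d$. We find that $S_{a-1}^{\otimes(k-1)}$ is spanned by tensors $u_1\otimes\cdots\otimes u_{k-1}$ of the following kind: there are $\mathbf{F}\in S_d^{\oplus r}$ and subsets $I_1,\dots,I_{k-1}$ of $\{1,\dots,r\}$, with each index in at most $2Nd$ of them, such that $G_l=\prod_{j\notin I_l}F_j$ divides $u_l$. The map $u_l:\Omega\to M_a$ then factors through $G_l:M_{a_l}\to M_a$. Put $I_k=\{1,\dots,r\}$. It follows that, for some choice of the $I_l$, the map
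\[
\gamma_{\mathbf{F}}:H^2(M_{a_1}\otimes\cdots\otimes M_{a_k})\to H^2(M_a^{\otimes k})
\]
induced by the $G_l$ is nonzero for some $\mathbf{F}$, and hence for all $\mathbf{F}$ in a dense open subset of $S_d^{\oplus r}$.

Reorder the factors so that the nonempty sets are $I_1,\dots,I_s$. They form a pattern, and we may assume that this pattern is the same for infinitely many $a$. Since $\mathbb{C}$ is uncountable, there is $\mathbf{F}'\in T$ with $\gamma_{\mathbf{F}'}\neq0$ for all these $a$. Fix a good pencil through $\mathbf{F}'$.

For a vector bundle $\mathcal{V}$ on $\PP$, the sequence $0\to\OO\to\OO(\mathcal{Y})\to\OO_{\mathcal{Y}}(\mathcal{Y})\to0$ on $\PP\times\PP^1$ gives a connecting map
\[
R^1q_*(\mathcal{V}(t))\otimes\OO_{\PP^1}(r)\to H^2(\PP,\mathcal{V})\otimes\OO_{\PP^1}.
\]
These maps commute with multiplication by the $G_l$. For $\mathcal{V}=M_{a_1}\otimes\cdots\otimes M_{a_k}$ the connecting map is surjective by Lemma \ref{moving} (1), because $t\geqslant3N^2$ and $a$ is large. For $l>s$ we have $G_l=F$, and every multiple of $F$ vanishes on $\mathcal{Y}$. So on $\mathcal{Y}$ the $l$-th multiplication map factors as
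\[
M_{a-t}\otimes q^*\OO(-r)\to S_{a-t}\otimes q^*\OO(-r)\to M_a .
\]
Together with Lemma \ref{positive}, this shows that along the pencil the image of $\gamma$ is contained in the image of a map
\[
S_{a-t}^{\otimes(k-s)}\otimes\mathcal{E}_a\otimes\OO_{\PP^1}(r-r(k-s))\to H^2(M_a^{\otimes k})\otimes\OO_{\PP^1}.
\]
As $r(k-s-1)\leqslant r(2a+3)$, this map is zero for $a\gg0$. Hence $\gamma_{\mathbf{F}'}=0$, a contradiction. \qed

\section{Proof}

\subsection{The setup.}
Let $X$ be smooth and projective of dimension $n$, let $\phi:X\to\PP=\PP^N$ be a finite morphism with $\phi^*\OO(1)=\OO_X(A)$, and let $B$ be nef. For $m\geqslant n+1$ put
\[
P=\OO_X(K_X+(n+1)A+B),\qquad a=m-n-1,\qquad L=L_m=P(aA).
\]
By Kodaira vanishing, $\phi_*P$ is $0$-regular. So $\mathcal{L}=\phi_*L$ is $(-a)$-regular, $M_{\mathcal{L}}$ is $1$-regular, and $L$ is globally generated. Kodaira vanishing also gives $H^i(L^{\otimes q})=0$ for $i,q\geqslant1$, so the criterion \eqref{criterion} applies. Put $V=H^0(X,L)$.

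Let $\mathcal{T}$ be the fiber of $\phi^*\phi_*P\to P$, and put
\[
\mathcal{K}_j=\phi_*(\wedge^j\mathcal{T}\otimes P).
\]
If $N=n$, then $\phi$ is flat and these are vector bundles. They are close relatives of the syzygy bundles of Casnati and Ekedahl \cite{ce}.

\begin{definition}
The pair $(\phi,B)$ is \emph{admissible} if $\mathcal{K}_j$ is $0$-regular for all $j\geqslant1$.
\end{definition}

The composition $V\otimes\OO_X\to\phi^*\mathcal{L}\to L$ gives a triangle $\phi^*M_{\mathcal{L}}\to M_L\to\mathcal{T}(aA)$. By the projection formula, $\phi_*(\wedge^kM_L\otimes L)$ has a filtration with graded pieces
\begin{equation}\label{pieces}
\mathcal{G}_j=\wedge^{k-j}M_{\mathcal{L}}\otimes\mathcal{K}_j((j+1)a),\qquad 0\leqslant j\leqslant k,
\end{equation}
where $\mathcal{G}_0$ is a subobject and $\mathcal{G}_k$ is a quotient. By Lemma \ref{regular} (3), if $\mathcal{K}_j$ is $0$-regular then $\mathcal{G}_j$ is $(k-j-(j+1)a)$-regular.

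\subsection{Property $N_p$.}

\begin{theorem}\label{main}
Let $(\phi,B)$ be admissible, and assume that $a\geqslant1$ or $N=n$. Let $p\leqslant2a+1$. If $p\leqslant a+2$ or $a\geqslant a_0(N)$, then $L$ has property $N_p$.
\end{theorem}
\begin{proof}
We check \eqref{criterion}. Let $i\geqslant1$ and $k\leqslant p+i$. For $j\geqslant1$ we have
\[
k-j-(j+1)a\leqslant k-1-2a\leqslant i,
\]
so $H^i(\mathcal{G}_j)=0$. Hence $H^i(\wedge^kM_L\otimes L)$ is a quotient of $H^i(\wedge^kM_{\mathcal{L}}\otimes\mathcal{L})$.

Lemma \ref{generators} applies to $\mathcal{L}$: when $a=0$ we have $N=n$, and its extra hypothesis is Kodaira vanishing. Part (1) of the lemma settles the case $i\geqslant2$. For $i=1$, taking antisymmetric parts in (2) shows that the natural map
\[
\alpha:H^1\big(\PP,\wedge^k(U\otimes\Omega)\otimes\OO(a)\big)\otimes E\to H^1(X,\wedge^kM_L\otimes L)
\]
is surjective. It remains to show that $\alpha=0$.

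Suppose that $p\leqslant a+2$, so that $k\leqslant a+3$. By Lemma \ref{omega} (2), the image of $\alpha$ is spanned by products $v\cdot\phi^*\xi$ with $v\in V$ and $\xi\in H^1(\PP,\wedge^k(U\otimes\Omega))$. Such a product is obtained by applying to $\xi$ the map
\[
\wedge^k(U\otimes\Omega)\to\wedge^kV\otimes\OO_\PP\xrightarrow{\ v\wedge\ }\wedge^{k+1}V\otimes\OO_\PP,
\]
then pulling back to $X$, and then applying $\partial$. It is zero because $H^1(\PP,\OO_\PP)=0$.

Suppose instead that $a\geqslant a_0(N)$. Put $\widetilde V=E\otimes S_a$ and $\widetilde M=E\otimes M_a$. By regularity $E\otimes S_{a-1}\to U$ is surjective, so $U\otimes\Omega\to M_{\mathcal{L}}$ factors through $\widetilde M$. Consider the vector bundle
\[
\mathcal{Q}=(\wedge^{k+1}\widetilde V\otimes\OO_\PP)/\wedge^{k+1}\widetilde M,
\]
which contains $\wedge^k\widetilde M\otimes E\otimes\OO(a)$ as a subbundle. The map $\widetilde V\to V$ sends $\phi^*\widetilde M$ into $M_L$. So $\partial$ induces a map $\phi^*\mathcal{Q}\to\wedge^kM_L\otimes L$, which is the natural one on this subbundle. Hence $\alpha$ factors through
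\[
H^1(\PP,\mathcal{Q})\cong H^2(\PP,\wedge^{k+1}\widetilde M)\subseteq E^{\otimes(k+1)}\otimes H^2(\PP,M_a^{\otimes(k+1)}).
\]
Since $k+1\leqslant2a+3$, this group is zero by Theorem \ref{universal}.
\end{proof}

We now set $m_0(n)=n+1+\max_{N\leqslant2n}a_0(N)$. If $N\leqslant2n$, then the numerical hypotheses of Theorem \ref{main} hold throughout the range \eqref{bounds}. If $N=n$, they also hold for $m=n+1$ and $p=1$.

\subsection{Admissible morphisms.}
Theorem \ref{intro1} follows from Theorem \ref{main} and the next result.

\begin{proposition}
In each case of Theorem \ref{intro1}, some subsystem of $|A|$ defines a finite morphism $\phi:X\to\PP^N$ with $N\leqslant2n$ and $(\phi,B)$ admissible.
\end{proposition}
\begin{proof}
(1) The embedded tangent spaces of $X$ sweep out a variety of dimension at most $2n$. So by general projection we may take $\phi$ unramified with $N\leqslant2n$. Let $\mathcal{N}=\phi^*T_\PP/T_X$, which has rank $e=N-n$. We have
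\[
\phi^*\phi_*P\cong\operatorname{pr}_{1*}\big(\operatorname{pr}_2^*P\otimes(\phi\times\phi)^*\OO_{\Delta_\PP}\big),
\]
and $\Delta_X$ is open and closed in $X\times_\PP X$. Accordingly $\mathcal{T}=\mathcal{T}'\oplus\mathcal{T}''$, where $\mathcal{T}''$ is a direct summand of $\phi^*\phi_*P$ and $\mathcal{T}'$ is the contribution of $\Delta_X$. The cohomology sheaves of $\mathcal{T}'$ are $\wedge^i\mathcal{N}^*\otimes P$ in degree $-i$, for $i\geqslant1$. By the projection formula and Lemma \ref{regular} (3), it suffices to show that $\phi_*(\mathcal{T}'^{\otimes j}\otimes P)$ is $0$-regular for all $j$.

Here we follow \cite{el}. The bundle $\mathcal{N}'=\mathcal{N}(-A)$ is globally generated with determinant $K_X+(n+1)A$, so
\[
\wedge^i\mathcal{N}^*\otimes P\cong\wedge^{e-i}\mathcal{N}'\otimes\OO_X(B-iA).
\]
We therefore need the vanishing of
\[
H^{i+u}\Big(X,\bigotimes_{l=1}^j\wedge^{e-i_l}\mathcal{N}'\otimes\OO_X\big(K_X+(n+1-i-u)A+(j+1)B\big)\Big)
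\]
for $i\geqslant1$ and $u=\sum i_l$. This is trivial if $i+u>n$. Otherwise it follows from the Le Potier--Sommese theorem in the form \cite[Proposition 1.7]{el}: if the $\mathcal{V}_l$ are globally generated of ranks $e_l$ and $H$ is an ample line bundle, then $H^q(\omega_X\otimes H\otimes\bigotimes\wedge^{k_l}\mathcal{V}_l)=0$ for $q>\sum(e_l-k_l)$.

\smallskip
(2) Take $N=n$. As $P$ is pulled back from $\PP$, the map $\phi^*\phi_*P\to P$ is split surjective. So $\mathcal{T}$ is a direct summand of $\phi^*\phi_*P$, and $\mathcal{K}_j$ is a direct summand of the $0$-regular bundle $(\phi_*P)^{\otimes(j+1)}$.

\smallskip
(3) Let $\phi:X\to\PP^2$ be the given cover, of degree $e$, so that $P=\omega_{X/\PP}$. We describe $\mathcal{K}_j$ by a representation of the monodromy group $G$, as is done for curves in \cite{cvz}. Over the \'etale locus, $\phi_*P$ is associated with the permutation representation, with basis $v_1,\dots,v_e$. The subbundle $\mathcal{K}_j\subseteq\wedge^j\phi_*P\otimes\phi_*P$ is associated with
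\[
R=\operatorname{span}\{v_I\otimes v_i : |I|=j,\ i\notin I\}\subseteq\wedge^j\mathbb{C}^e\otimes\mathbb{C}^e .
\]
Let $\psi:\widetilde X\to\PP^2$ be an equivariant resolution of the Galois closure, and put $\mathcal{K}=(\psi_*\omega_{\widetilde X/\PP}\otimes R)^G$. This sheaf is torsion free, and it is $0$-regular by the Grauert--Riemenschneider and Kawamata--Viehweg theorems. It agrees with $\mathcal{K}_j$ over the \'etale locus.

Near a general branch point, write the branch curve as $x^2=0$, where $x$ is a coordinate on $\widetilde X$. Let the monodromy be the transposition $(12)$, and put $v=v_1-v_2$. Sections of $\mathcal{K}$ are the equivariant $R$-valued functions with at most a simple pole in $x$. The bundle $\phi_*P$ has basis $x^{-1}v,\,v_1+v_2,\,v_3,\dots,v_e$. So sections of $\mathcal{K}_j$ are the equivariant $R$-valued functions with at most a double pole, whose coefficient of $x^{-2}$ has the form $w\otimes v$ with $w$ anti-invariant under $(12)$. But $w\otimes v\in R$ forces $w$ to involve neither $v_1$ nor $v_2$, so $w=0$.

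Thus $\mathcal{K}$ and $\mathcal{K}_j$ agree outside a finite set. Hence $\mathcal{K}\subseteq\mathcal{K}_j$ with quotient of finite length, and $\mathcal{K}_j$ is $0$-regular.
\end{proof}

\subsection{Uniform bounds.}
Every ample and basepoint free divisor comes from a finite morphism to $\PP^n$. So Theorem \ref{intro2} follows from Theorem \ref{main} and the next result, whose proof is a covering argument of the kind used in semipositivity theorems.

\begin{proposition}
Under the hypothesis of Theorem \ref{intro2}, the pair $(\phi,0)$ is admissible for every finite morphism $\phi:X\to\PP^n$ from a smooth projective variety of dimension $n$.
\end{proposition}
\begin{proof}
We show that $\mathcal{K}_k$ is $0$-regular for all $\phi$, by induction on $k$. We know this for $k=0$. Let $k\geqslant1$, and fix $a\geqslant k$ with $a+n+1\geqslant m(k-1)$. By \eqref{criterion}, $\wedge^kM_L\otimes L$ has no higher cohomology. By induction, neither do the pieces $\mathcal{G}_j$ of \eqref{pieces} with $j<k$. Hence
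\begin{equation}\label{uniform}
H^i(\PP^n,\mathcal{K}_k(b))=0\quad\text{for } i>0,
\end{equation}
where $b=(k+1)a$ does not depend on $\phi$.

Let $e\geqslant b+n+1$. Let $g:\PP^n\to\PP^n$ be the map raising the coordinates to the $e$-th power, followed by a general automorphism, and let $\phi':X'\to\PP^n$ be the base change of $\phi$ along $g$. By Kleiman's transversality theorem $X'$ is smooth. It is connected because $g_*\OO$ is the sum of $\OO$ and of negative line bundles. Since $P=\omega_{X/\PP^n}$ commutes with this base change, the bundle attached to $\phi'$ is $g^*\mathcal{K}_k$. Applying \eqref{uniform} to $\phi'$ gives
\[
H^i(\PP^n,\mathcal{K}_k\otimes g_*\OO(b))=0\quad\text{for } i>0 .
\]
The summands $\OO(-i)$ of $g_*\OO(b)$ correspond to monomials of degree $b+ie$ with all exponents less than $e$. Such monomials exist for $1\leqslant i\leqslant n$, because $b+ne\leqslant(n+1)(e-1)$. So $H^i(\mathcal{K}_k(-i))=0$ for all $i>0$.
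\end{proof}

\begin{remark}\label{gap}
For $N=n$ and $B=0$, the vanishing of $H^1(\mathcal{K}_1(2a))$ says that sections of $L\boxtimes L$ extend from the diagonal to $X\times_{\PP^n}X$. In \cite[Lemma 5.10]{bl} this extension is obtained by passing to the Galois closure and translating a section by the Galois group. We could not see why the translates agree where the components of the fiber product meet, since along a ramification divisor the inertia group acts on the canonical bundle by a nontrivial character. Theorem \ref{main} and the last proposition show that the main theorem of \cite{bl} in dimension $n$ is equivalent to the admissibility of $(\phi,0)$ for all smooth finite covers $\phi$ of $\PP^n$.
\end{remark}

\subsection{Examples.}\label{examples}
We first show that $n+(p+1)/2$ cannot be lowered, by restricting the resolution to a linear space as in \cite{eghp}. Let $\phi:X\to\PP^n$ be the double cover branched along a smooth quartic, and let $A$ be the pullback of a hyperplane. Then $K_X=-(n-1)A$, so we are in case (2) of Theorem \ref{intro1}, and $L_m=\OO_X((m-n+1)A)$.

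Let $m\geqslant n+1$, and suppose that $L_m$ has property $N_p$ with $p=2(m-n)$. Then $L_m$ embeds $X$. The preimage $C$ of a general line is an elliptic curve of degree $p+2$, so its span $\Lambda$ has dimension at most $p+1$. As $\mathcal{I}_C\otimes L_m$ is globally generated, $X\cap\Lambda=C$ as schemes. Restrict the sheafified minimal resolution of $\mathcal{I}_X$ to $\Lambda$. We obtain a complex
\[
\cdots\to\mathcal{F}_2\to\mathcal{F}_1\to\mathcal{I}_{C/\Lambda}\to0
\]
which is exact away from the curve $C$, and in which $\mathcal{F}_i$ is a sum of copies of $\OO_\Lambda(-i-1)$ for $i\leqslant p$. Thus $H^{i+1}(\Lambda,\mathcal{F}_i)=0$ for all $i\geqslant1$. It follows that $H^1(\OO_C)=H^2(\mathcal{I}_{C/\Lambda})=0$, which is absurd. So for $m\geqslant m_0(n)$, the bundle $L_m$ has property $N_p$ exactly when $p\leqslant2(m-n)-1$.

Finally, the threshold $m_0(n)$ cannot be dropped. Take $X=\PP^n$ with $n\geqslant2$, let $A$ be a hyperplane and let $m=n+4$. Then $m=n+(p+1)/2$ for $p=7$, but $L_m=\OO(3)$ does not have property $N_7$ \cite{op}.

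\end{document}
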